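\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\one}{{\bf 1}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{\bf The classification of the 2-homogeneous and the triply-regular distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular graph with diameter $D\geq 3$. We do not assume that $\Gamma$ is bipartite, triangle-free, or $Q$-polynomial. We show that $\Gamma$ is 2-homogeneous if and only if it is triply-regular, and we classify the graphs with these properties. The triangle-free ones were known. We show that the others are the halved cubes, the nonbipartite Taylor graphs, and the members (if any) of one explicit family with diameter 4. It follows that every triply-regular distance-regular graph with $D\geq 3$ is $Q$-polynomial. We also classify the 2-homogeneous graphs of diameter at least 3 that are not distance-regular.
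\end{abstract}

\section{Introduction}

In a distance-regular graph, the number of vertices at prescribed distances from two given vertices depends only on the distance between those two \cite{BI,BCN,DKT}. The graph is called triply-regular when the corresponding statement holds for three vertices. Cameron, Goethals, and Seidel \cite{CGS} studied this condition in diameter 2. Jaeger \cite{Jaeger} studied it for association schemes, in connection with spin models.
\medskip

\noindent Triple regularity is also central to Terwilliger's $S_3$-symmetric approach \cite{S3}. Let $V$ be the standard module of the graph. For each triple of distances $h,i,j$, let $P_{h,i,j}\in V^{\otimes 3}$ be the sum of the vertex triples with those distances. The span of these vectors is invariant under the adjacency maps of the three tensor factors precisely when the graph is triply-regular. Martin and Terwilliger \cite{MT} made this span into an $\mathfrak{sl}_4(\mathbb C)$-module for the hypercubes. Terwilliger \cite{source} made it into a $U'_q(\mathfrak{so}_6)$-module for the 2-homogeneous bipartite distance-regular graphs other than hypercubes and cycles. One would like to know all the graphs for which the span is invariant.
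\medskip

\noindent The 2-homogeneous property was introduced by Nomura \cite{N1}. It asks for triple regularity only when two of the three vertices are at distance 2. Nomura classified the 2-homogeneous distance-regular graphs that are bipartite \cite{N2} or almost bipartite \cite{N3}, and Curtin \cite{Curtin} described the bipartite ones in detail. Suzuki \cite{Suzuki} extended the classification to the triangle-free case. Zhang and Wang \cite{ZW} obtained some restrictions in general. For graphs with triangles, the closest work concerns the 1-homogeneous property \cite{JK1,JKT,KAGL}; see also \cite[Problem~36]{DKT}.
\medskip

\noindent Here we complete the classification of the 2-homogeneous graphs, for every diameter $D\geq 3$. We find that a 2-homogeneous distance-regular graph is triply-regular, so the triply-regular distance-regular graphs are classified as well. They are listed in Example \ref{ex:list}, and all of them are $Q$-polynomial. As in Nomura's theorem, some families are given by their intersection arrays, and we do not decide which of these arrays are realized. The principal results are Theorem \ref{thm:main} and Corollaries \ref{cor:Q}--\ref{cor:general}.
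\medskip

\noindent For graphs with triangles the argument runs as follows. The local graphs are strongly regular. Each of their two nontrivial eigenvalues gives a pseudo primitive idempotent in the sense of \cite{TW}. A dimension count in one local graph shows that one of the two satisfies a local form of the strongly balanced condition of \cite{balanced}. This condition then spreads through the graph, and forces the pseudo primitive idempotent to be a true one. Integrality arguments finish the proof.
\medskip

\noindent Section 2 fixes the notation, and Section 3 gives the definitions and examples. Section 4 contains some counting arguments. In Section 5 we treat the graphs whose local graphs are disjoint unions of cliques. Sections 6--10 deal with the remaining graphs. We state the classification in Section 11, and close with comments and open problems in Section 12.

\section{Preliminaries}

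All graphs are finite, undirected, and simple. Let $\Gamma$ be a connected graph with vertex set $X$, distance function $\partial$, and diameter $D$. Write $\Gamma_i(x)=\{y\in X \mid \partial(x,y)=i\}$ and $\Gamma(x)=\Gamma_1(x)$. The subgraph induced on $\Gamma(x)$ is the {\it local graph} at $x$. We denote its adjacency matrix by $\tilde A$. For $x,w\in X$ with $\partial(x,w)=i$, the set $\Gamma(x)$ is the disjoint union of
\begin{align*}
C(x,w)&=\Gamma(x)\cap\Gamma_{i-1}(w),\\
F(x,w)&=\Gamma(x)\cap\Gamma_{i}(w),\\
B(x,w)&=\Gamma(x)\cap\Gamma_{i+1}(w).
\end{align*}
No edge joins $C(x,w)$ to $B(x,w)$. The graph $\Gamma$ is {\it distance-regular} when the sizes $c_i,a_i,b_i$ of these three sets depend only on $i$.
\medskip

\noindent Assume that $\Gamma$ is distance-regular. The facts below can be found in \cite[Chapter~4]{BCN}. Write $k=b_0$, $k_i=|\Gamma_i(x)|$, and $p^h_{i,j}=|\Gamma_i(x)\cap\Gamma_j(y)|$ for $\partial(x,y)=h$. The $c_i$ are nondecreasing and the $b_i$ are nonincreasing. If $k_D=1$, then $\Gamma$ is called an {\it antipodal 2-cover}, and $b_i=c_{D-i}$ for all $i$.
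\medskip

\noindent The {\it standard module} $V$ is the real vector space with orthonormal basis $X$. We view its elements as functions on $X$. We write $\one_Y$ for the characteristic vector of a set $Y$, and $\one$ and $J$ for an all-ones vector and matrix. Let $A_i$ be the $i$th distance matrix, and put $A=A_1$. Each $A_i$ is a polynomial in $A$. The $A_i$ form a basis for the {\it Bose-Mesner algebra} $M$.
\medskip

\noindent Let $\theta\in\mathbb R$. Define $\sigma_0,\ldots,\sigma_D$ by $\sigma_0=1$ and
\begin{align}
c_i\sigma_{i-1}+a_i\sigma_i+b_i\sigma_{i+1}=\theta\sigma_i\qquad(0\leq i\leq D-1). \label{eq:rec}
\end{align}
Following \cite{TW}, we call $\Phi=\sum_{i=0}^D\sigma_iA_i$ the {\it pseudo primitive idempotent} for $\theta$. We have
\begin{align}
(A-\theta I)\Phi=\varepsilon A_D,\qquad \varepsilon=c_D\sigma_{D-1}+(a_D-\theta)\sigma_D. \label{eq:pseudo}
\end{align}
Suppose that $\varepsilon=0$. Then $\theta$ is an eigenvalue of $A$, and $\Phi$ is a positive multiple of the orthogonal projection onto the eigenspace. The scalar $\sigma_i$ is the cosine of the angle between $\Phi x$ and $\Phi y$ for $\partial(x,y)=i$. The number of sign changes in $\sigma_0,\ldots,\sigma_D$ equals the number of distinct eigenvalues greater than $\theta$.

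\section{The 2-homogeneous and triply-regular properties}

For vertices $y,z$ at distance 2, the {\it type} of a vertex $w$ with respect to $y,z$ is the pair $(\partial(w,y),\partial(w,z))$.

\begin{definition}\label{def:2h}\rm (See \cite{N1}.)
A connected graph is {\it 2-homogeneous} when the following holds. For vertices $w,y,z$ with $\partial(y,z)=2$, the number of neighbors of $w$ that have a given type depends only on that type and the type of $w$.
\end{definition}

\begin{definition}\rm (See \cite{Jaeger}.)
A distance-regular graph $\Gamma$ is {\it triply-regular} when for all $h,i,j$ the number
\begin{align}
|\Gamma_h(w)\cap\Gamma_i(y)\cap\Gamma_j(z)| \label{eq:triple}
\end{align}
depends on $w,y,z\in X$ only through $\partial(w,y)$, $\partial(w,z)$, $\partial(y,z)$.
\end{definition}

\begin{lemma}\label{lem:h}
Let $\Gamma$ be distance-regular, and consider the triples $w,y,z$ with a fixed value of $\partial(y,z)$. If the numbers \eqref{eq:triple} with $h=1$ depend only on the three distances, then so do all the numbers \eqref{eq:triple}.
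\end{lemma}
\begin{proof}
The characteristic vectors of the nonempty sets $\Gamma_i(y)\cap\Gamma_j(z)$ span an $A$-invariant subspace. The matrix of $A$ in this basis is independent of $y,z$. The same holds for $A_h$, since it is a polynomial in $A$.
\end{proof}

\begin{example}\label{ex:list}\rm
Consider the following distance-regular graphs with diameter $D\geq 3$. Intersection arrays are written $\{b_0,\ldots,b_{D-1};c_1,\ldots,c_D\}$, and $\gamma$ denotes a positive integer.
\begin{enumerate}
\item[\rm (i)] A cycle.
\item[\rm (ii)] The $D$-cube.
\item[\rm (iii)] The folded $(2D+1)$-cube.
\item[\rm (iv)] The halved $2D$-cube or the halved $(2D+1)$-cube.
\item[\rm (v)] A Taylor graph, with array $\{k,c,1;1,c,k\}$. The bipartite case $c=k-1$ is allowed.
\item[\rm (vi)] A Hadamard graph, with array $\{4\gamma,4\gamma-1,2\gamma,1;1,2\gamma,4\gamma-1,4\gamma\}$.
\item[\rm (vii)] A graph with array $\{k,k-1,k-c,c,1;1,c,k-c,k-1,k\}$, where $k=\gamma(\gamma^2+3\gamma+1)$ and $c=\gamma(\gamma+1)$.
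\item[\rm (viii)] A graph with array $\{k,\gamma^2(\gamma+2),c,1;1,c,\gamma^2(\gamma+2),k\}$, where $k=(\gamma+1)(\gamma^2+2\gamma-1)$, $c=\gamma(\gamma+1)$, and $\gamma\geq 3$.
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:nomura}{\rm (See \cite[Theorem~1.2]{N2}.)}
A bipartite 2-homogeneous distance-regular graph with $D\geq 3$ appears in part {\rm (i)}, {\rm (ii)}, {\rm (v)}, {\rm (vi)}, or {\rm (vii)} of Example \ref{ex:list}.
\end{theorem}

\begin{proposition}\label{prop:converse}
Every graph in Example \ref{ex:list} is triply-regular.
\end{proposition}
\begin{proof}
In (i), (ii), (iv), two vertex triples with the same distances are related by an automorphism. The graph (iii) has the same distance relations as the halved $(2D+1)$-cube, in another order. The graphs (vi), (vii) are bipartite and 2-homogeneous \cite{N2}. Those that are not hypercubes are triply-regular by \cite[Section~8]{source}.

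The graphs (v), (viii) are antipodal 2-covers. It suffices to show that
\begin{align}
\sum_{\xi\in X}(G_1)_{w,\xi}(G_2)_{y,\xi}(G_3)_{z,\xi} \label{eq:star}
\end{align}
depends only on the distances among $w,y,z$, when $G_1,G_2,G_3$ range over a basis for $M$. This is clear if some $G_i$ is $I$, $A_D$, or $J$.

In case (v) use the basis $I,A_3,J,A_1-A_2$. If each $G_i$ equals $A_1-A_2$, then \eqref{eq:star} is zero, because antipodal vertices $\xi$ give opposite terms.

In case (viii) put $d=\gamma^2+2\gamma-1$, so that $k_1=k_3=(\gamma+1)d$ and $k_2=d(d+1)$. The scalars $d$ and $-(\gamma+1)^2$ are eigenvalues, with cosine sequences
\begin{align*}
\sigma=\Bigl(1,\frac1{\gamma+1},0,\frac{-1}{\gamma+1},-1\Bigr),\qquad
\sigma'=\Bigl(1,-\frac{\gamma+1}{d},\frac2d,-\frac{\gamma+1}{d},1\Bigr).
\end{align*}
Let $\Phi,\Phi'$ be the corresponding matrices, and use the basis $I,A_4,J,\Phi,\Phi'$. Suppose that $j$ of the $G_i$ equal $\Phi$ and the rest equal $\Phi'$. The squared norm of $\sum_\xi G_1\xi\otimes G_2\xi\otimes G_3\xi$ is a multiple of $\sum_ik_i\sigma_i^j(\sigma'_i)^{3-j}$; compare \cite{CGS2}. This sum vanishes for odd $j$ by symmetry. For $j=2$ it equals $2-2=0$. For $j=0$ it equals $2-2(d+2)^2/d^2+8(d+1)/d^2=0$. Hence \eqref{eq:star} is zero.
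\end{proof}

\section{Some counting arguments}

\begin{assumption}\label{as:1}\rm
In Sections 4--10, $\Gamma$ is a 2-homogeneous distance-regular graph with diameter $D\geq 3$ and valency $k\geq 3$. We abbreviate $a=a_1$.
\end{assumption}

\begin{definition}\rm
Let $\partial(y,z)=2$ and let $w$ have type $(i,j)$. Define
\begin{align*}
\mu^h_{i,j}=|\Gamma(y)\cap\Gamma(z)\cap\Gamma_h(w)|.
\end{align*}
This is independent of $w,y,z$ by Lemma \ref{lem:h}. If no vertex has type $(i,j)$, put $\mu^h_{i,j}=0$. Define
\begin{align*}
\alpha=\mu^1_{1,1},\qquad \bar\alpha=\mu^2_{1,1}=c_2-1-\alpha,\qquad \nu=\mu^1_{1,2}.
\end{align*}
\end{definition}

\noindent Two distinct nonadjacent vertices of a local graph have $\alpha$ common neighbors in it. For a type that occurs we have $\sum_h\mu^h_{i,j}=c_2$. Moreover, $\mu^h_{i,j}>0$ as soon as there are $x,w$ at distance $h$ and distinct nonadjacent $y,z\in\Gamma(x)$ with $\partial(w,y)=i$ and $\partial(w,z)=j$.

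\begin{lemma}\label{lem:CB}
Fix $x\in X$. Let $\mathsf C$ and $\mathsf B$ be the matrices with rows indexed by $\Gamma_2(x)$ and columns by $\Gamma(x)$, whose rows $w$ are $\one_{C(x,w)}$ and $\one_{B(x,w)}$ respectively. Then $\mathsf C\mathsf B\tr$ is symmetric, and
\begin{align*}
\mathsf B\tr\mathsf C&=b_2(J-I-\tilde A),\\
\mathsf C\tr\mathsf C&=(k-1)I+(a-1)\tilde A+(c_2-1)(J-I-\tilde A)-\tilde A^2.
\end{align*}
\end{lemma}
\begin{proof}
The $(w,w')$-entry of $\mathsf C\mathsf B\tr$ is $\mu^3_{2,j}$, where $j=\partial(w,w')$. The $(y,z)$-entry of $\mathsf B\tr\mathsf C$ is $|\Gamma_3(y)\cap\Gamma(z)|$. The $(y,z)$-entry of $\mathsf C\tr\mathsf C$ counts the common neighbors of $y,z$ outside $\{x\}\cup\Gamma(x)$.
\end{proof}

\noindent The partition in the next lemma is the one used in \cite{JK1}.

\begin{lemma}\label{lem:quot}
Assume that $a>0$, and let $\partial(x,w)=2$. Then $a-\alpha$, $a_2$, $\nu$ are positive, and $a\geq 2\alpha$. The partition $C(x,w),F(x,w),B(x,w)$ of the local graph at $x$ is equitable. Its quotient matrix is independent of $x,w$ and has the form
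\begin{align}
\begin{pmatrix}\alpha&a-\alpha&0\\ \nu&a-\nu-\nu'&\nu'\\ 0&\kappa&a-\kappa\end{pmatrix}, \label{eq:quot}
\end{align}
where
\begin{align}
a_2\nu=c_2(a-\alpha),\qquad a_2\nu'=b_2\kappa,\qquad \kappa\nu=c_2\alpha. \label{eq:edges}
\end{align}
If $\partial(z,w)=3$, then $C(z,w)$ induces a regular graph with valency $\kappa$.
\end{lemma}
\begin{proof}
Write $C,F,B$ for the three sets. They consist of the vertices of types $(1,1),(1,2),(1,3)$ with respect to $x,w$, so the numbers of neighbors are constant. Pick $y\in C$ and $z\in B$. Their $\alpha$ common neighbors in $\Gamma(x)$ lie in $F$, and $y$ has $a-\alpha$ neighbors in $F$. Thus $a\geq2\alpha$, and so $a-\alpha>0$.

Counting the edges from $F$ to $C$ and to $B$ gives the first two equations in \eqref{eq:edges}. In particular $a_2$ and $\nu$ are positive. Counting the paths of length 2 from $z$ to $C$ within $\Gamma(x)$ gives the third equation. Finally, the neighbors of $x$ in $C(z,w)$ are the neighbors of $z$ in $F$.
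\end{proof}

\noindent When $a>0$ we define
\begin{align}
g=\frac{c_2-\nu}{\nu},\qquad u=k-2-2a+\alpha,\qquad u'=a_2-1-a+\nu+\nu'. \label{eq:guu}
\end{align}
Given two distinct nonadjacent vertices of a local graph, $u$ counts its other vertices that are adjacent to neither. Given a vertex of $F(x,w)$ with $\partial(x,w)=2$, the scalar $u'$ counts the other vertices of $F(x,w)$ that are not adjacent to it.

\begin{lemma}\label{lem:key}
If $a>0$, then $\bar\alpha\,a_2\,u'=\alpha\,g^2c_2\,u$.
\end{lemma}
\begin{proof}
Fix $y,w$ at distance 2, and count the paths $y,x,z$ with $z\in\Gamma_2(y)\cap\Gamma_2(w)$. Taking first $x\in C(y,w)$ and then $x\in F(y,w)$, we get
\begin{align*}
p^2_{2,2}\,\mu^1_{2,2}=c_2u,\qquad p^2_{2,2}\,\mu^2_{2,2}=a_2u'.
\end{align*}

Next fix $y,z$ at distance 3 and $w\in C(y,z)$. Let $N_{i,j}$ be the number of paths $y,y',z',z$ with $\partial(w,y')=i$ and $\partial(w,z')=j$. Put $N=|C(y,z)\cap\Gamma_2(w)|$. Choosing $y'$ first, we obtain
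\begin{align*}
N_{2,1}=N\mu^1_{2,2},\qquad N_{2,2}=N\mu^2_{2,2},\qquad N_{1,2}=\kappa(c_2-\nu)=c_2\alpha g.
\end{align*}
Now choose $z'$ first. Each of the $c_2$ vertices $z'\in\Gamma(w)\cap\Gamma(z)$ contributes $\bar\alpha$ to $N_{2,1}$. Each $z'\in C(z,y)\cap\Gamma_2(w)$ contributes $\nu$ to $N_{1,2}$ and $c_2-\nu$ to $N_{2,2}$. Therefore
\begin{align*}
N_{2,1}=c_2\bar\alpha,\qquad N_{2,2}=gN_{1,2}=c_2\alpha g^2.
\end{align*}
So $c_2\bar\alpha\cdot a_2u'$ and $c_2\alpha g^2\cdot c_2u$ are both equal to $Np^2_{2,2}\mu^1_{2,2}\mu^2_{2,2}$.
\end{proof}

\section{The case $\alpha=0$}

In this section $\Gamma$ is as in Assumption \ref{as:1}, and $\alpha=0$. Each local graph is then a disjoint union of cliques of size $a+1$. We first show that $\Gamma$ is triangle-free.

\begin{lemma}\label{lem:a0}
We have $a=0$.
\end{lemma}
\begin{proof}
Suppose that $a>0$. For $\partial(x,w)=2$ the set $C(x,w)$ meets each clique at most once, so $\nu=1$. By \eqref{eq:edges} we have $\kappa=\nu'=0$ and $a_2=c_2a$. Thus $u'=a(c_2-1)$ and $\bar\alpha=c_2-1$. Lemma \ref{lem:key} gives $c_2=1$.

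Since $c_D+a_D=k>a+1$, there is a least $i\geq2$ with $(c_i,a_i)\neq(1,a)$. Let $\partial(x,w)=i$ and $y\in C(x,w)$. The set $C(y,w)\cup F(y,w)$ is one clique of the local graph at $y$, so no edge joins $F(y,w)$ to $B(y,w)$. This has two consequences.

First, $\mu^{i-1}_{i-1,i}=1$, so $\mu^i_{i-1,i}=0$. Hence every vertex of $C(x,w)$ is adjacent to every vertex of $F(x,w)$. Second, the $a$ common neighbors of $x,y$ lie in $F(x,w)$. Together these show that $F(x,w)$ consists of those $a$ vertices and that $C(x,w)=\{y\}$. This contradicts the choice of $i$.
\end{proof}

\noindent The triangle-free case is due to Nomura \cite{N2,N3} and Suzuki \cite{Suzuki}. For completeness we reduce it to Theorem \ref{thm:nomura}.

\begin{lemma}\label{lem:ai}
We have $a_i=0$ for $0\leq i\leq D-1$.
\end{lemma}
\begin{proof}
The local graphs have no edges. So for each $j$, the numbers $\mu^{j-1}_{j,j}$, $\mu^j_{j,j}$, $\mu^{j+1}_{j,j}$ are positive when $b_{j-1}\geq2$, $a_j\geq2$, $c_{j+1}\geq2$ respectively.

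Suppose that $c_2=1$, and let $i\geq2$ be least with $(c_i,a_i)\neq(1,0)$. Then $b_{i-2}$ and $b_{i-1}$ are at least 2. The types $(i-1,i-1)$ and $(i,i)$ now force $c_i=1$ and $a_i=1$, so $b_i=k-2>0$. The type $(i,i)$ also forces $c_{i+1}=1$. Next, $\mu^i_{i,i+1}=1$, so $\mu^{i+1}_{i,i+1}=0$ and $a_{i+1}=0$. Then $b_{i+1}=k-1>b_i$, which is impossible. Thus $c_2\geq2$.

By Lemma \ref{lem:CB} we have $\mathsf B\mathsf C\tr\mathsf C=\mathsf C\mathsf B\tr\mathsf C$, so each row of $(k-c_2)\mathsf B+b_2\mathsf C$ is constant. Hence $a_2=0$.

Now let $i\geq 3$ be least with $a_i>0$, and suppose that $i<D$. For adjacent $x,y\in\Gamma_i(w)$ we have $C(w,y)\subseteq F(w,x)$, because $a_{i-1}=0$. So $a_i\geq c_i$, and consequently $k>2c_3$. Each of $b_{i-1},a_i,c_{i+1}$ is at least 2, so the type $(i,i)$ gives $c_2\geq3$. Put $\mu=\mu^1_{2,2}$. We have
\begin{align*}
(k-2)(\mu-1)=(c_2-1)(c_2-2),\qquad (c_3-1)\mu=c_2(c_2-1).
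\end{align*}
For the first equation, fix distinct $y,z\in\Gamma(x)$ and count the edges between $\Gamma(x)\setminus\{y,z\}$ and $C(y,z)\setminus\{x\}$. For the second, fix $\partial(x,w)=3$ and $y\in C(x,w)$, and count the edges between $C(x,w)\setminus\{y\}$ and $C(y,w)$. Now $\mu\geq2$, and
\begin{align*}
k-2\leq 2(c_2-1)(c_2-2)/\mu<2(c_3-1).
\end{align*}
This contradicts $k>2c_3$.
\end{proof}

\begin{proposition}\label{prop:alpha0}
If $\alpha=0$, then $\Gamma$ appears in Example \ref{ex:list}.
\end{proposition}
\begin{proof}
If $a_D=0$, use Theorem \ref{thm:nomura}. Otherwise the bipartite double of $\Gamma$ is distance-regular with diameter $2D+1\geq7$, and $\Gamma$ is its folded graph \cite[Theorem~1.11.1]{BCN}. Vertices of the double that lie over $x,y$ are at distance $\partial(x,y)$ or $2D+1-\partial(x,y)$, according to parity. So the double is 2-homogeneous. It is a hypercube by Theorem \ref{thm:nomura}.
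\end{proof}

\section{The local graphs}

\begin{assumption}\label{as:2}\rm
In Sections 6--10, $\Gamma$ is as in Assumption \ref{as:1} and $\alpha>0$. We put
\begin{align*}
\ell=\frac{a-\alpha}{\alpha},\qquad \delta=\alpha+1-\nu.
\end{align*}
\end{assumption}

\noindent By Lemma \ref{lem:quot} we have $\ell\geq1$ and
\begin{align}
a=\alpha(\ell+1),\quad c_2=\nu(g+1),\quad \kappa=\alpha(g+1),\quad a_2=\kappa\ell,\quad \bar\alpha=\nu g-\delta. \label{eq:basic}
\end{align}
The matrix \eqref{eq:quot} is tridiagonal with positive entries next to the diagonal. So it has three distinct real eigenvalues, one of which is $a$. Call the other two $r$ and $s$. {\it We do not assume that $r>s$.} Every statement below applies to both labelings.

\begin{lemma}\label{lem:srg}
Each local graph is connected and strongly regular, with
\begin{align}
(\tilde A-rI)(\tilde A-sI)=\alpha J. \label{eq:srg}
\end{align}
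\end{lemma}
\begin{proof}
Connectedness follows from $\alpha>0$. Let $\psi\perp\one$ be an eigenvector of $\tilde A$ with eigenvalue $\eta\notin\{r,s\}$. Then $\psi$ is orthogonal to the characteristic vectors of the cells of every partition in Lemma \ref{lem:quot}, so $\mathsf C\psi=0$. The first equation of Lemma \ref{lem:CB} gives $\eta=-1$. The second then gives $(k-a-1)\psi=0$, which is false. So the left side of \eqref{eq:srg} is a multiple of $J$. Its entry at two distinct nonadjacent vertices is $\alpha$.
\end{proof}

\begin{lemma}\label{lem:par}
We have
\begin{align}
&rs=-\alpha\ell,\qquad k\alpha=(a-r)(a-s),\qquad b_1\alpha=-a(r+1)(s+1), \label{eq:par1}\\
&r+s=\alpha-c_2+(\nu-1)\ell, \label{eq:par2}\\
&u=\delta\ell^2+(\nu g-\alpha)\ell+\bar\alpha-1,\qquad u'=(\delta+\alpha g)(\ell-1)+\nu g. \label{eq:par3}
\end{align}
In particular $r,s\notin\{0,-1\}$. If $\ell>1$, then $r$ and $s$ are integers.
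\end{lemma}
\begin{proof}
The diagonal entries and row sums in \eqref{eq:srg} give the first two equations in \eqref{eq:par1}, and these imply the third. Apply \eqref{eq:srg} to $\one_{C(x,w)}$ with $\partial(x,w)=2$, and evaluate at a vertex of $C(x,w)$. The result is $\alpha^2+\nu\alpha\ell-(r+s)\alpha+rs=\alpha c_2$, which gives \eqref{eq:par2}.

To get \eqref{eq:par3}, substitute into \eqref{eq:guu} the values
\begin{align*}
k=\alpha(\ell+1)^2-(\ell+1)(r+s)-\ell,\qquad \nu+\nu'=\alpha+a-\kappa-r-s.
\end{align*}
The first comes from \eqref{eq:par1} and the second from the trace of \eqref{eq:quot}. Finally, if $r,s$ are irrational then the local graph is a conference graph \cite[Theorem~1.3.1]{BCN}, so $a=2\alpha$ and $\ell=1$.
\end{proof}

\begin{definition}\rm
For $x\in X$, let $U_r(x)$ be the space of functions on $\Gamma(x)$ spanned by $\one$ and the $r$-eigenspace of $\tilde A$.
\end{definition}

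\noindent The space $U_r(x)$ is the orthogonal complement of the $s$-eigenspace, and it is the image of $\tilde A-sI$. The map $\tilde A-rI$ sends it into $\mathbb R\one$. We have $U_r(x)\cap U_s(x)=\mathbb R\one$.

\section{Balanced local eigenvalues}

We keep Assumption \ref{as:2}. In this section we attach a pseudo primitive idempotent to each of $r,s$, in the manner of \cite{JKT,TW}. We then show that one of the two has a special property.

\begin{definition}\label{def:theta}\rm
Put $b=-1-s$ and $\theta=-1+b_1/b$. Let $\sigma_i$, $\Phi$, $\varepsilon$ be as in Section 2 for this $\theta$. Write $\Delta_i=\sigma_{i-1}-\sigma_i$.
\end{definition}

\begin{lemma}\label{lem:sigma}
We have $\Delta_1=b\Delta_2$. The scalar $\omega=b(b\ell+b+1)$ is nonzero, and
\begin{align}
\sigma_1=\frac{b\ell}{\omega},\qquad \sigma_2=\frac{\ell-b-1}{\omega},\qquad 1+\sigma_2=\frac{b^2\ell+b^2+\ell-1}{\omega}. \label{eq:sigma}
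\end{align}
Each of $\theta$, $k-\theta$, $\sigma_1$, $1+\sigma_2$, $\Delta_1$, $\Delta_2$ is nonzero.
\end{lemma}
\begin{proof}
By \eqref{eq:rec} we have $k\sigma_1=\theta$ and $b_1\Delta_2=(\theta+1)\Delta_1$. So $\Delta_1=b\Delta_2$. By \eqref{eq:par1} we have $\theta=r(a-s)/\alpha$, so $\sigma_1=r/(a-r)$. Moreover
\begin{align}
r=\frac{\alpha\ell}{b+1},\qquad a-r=\frac{\alpha(b\ell+b+1)}{b+1}. \label{eq:r}
\end{align}
This gives $\omega\neq0$ and \eqref{eq:sigma}. If $\theta=k$, then the algebraic integer $b$ equals $b_1/(k+1)$, a rational number strictly between 0 and 1. So $\theta\neq k$. The remaining assertions follow, since $\ell\geq1$ and $b\neq0$.
\end{proof}

\begin{lemma}\label{lem:restrict}
We have $\nu\Delta_2=(b+\delta)\Delta_3$. If $\partial(x,v)\leq2$, then the restriction of $\Phi v$ to $\Gamma(x)$ lies in $U_r(x)$.
\end{lemma}
\begin{proof}
Let $\psi$ be an $s$-eigenvector of the local graph at $x$, viewed in $V$. The function $\Phi\psi$ vanishes at $x$. On $\Gamma(x)$ it equals $(\Delta_1-b\Delta_2)\psi=0$. On $\Gamma_2(x)$ it equals $(\Delta_2\mathsf C-\Delta_3\mathsf B)\psi$.

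By Lemma \ref{lem:quot} we have $\mathsf C\tilde A=\alpha\mathsf C+\nu(J-\mathsf C-\mathsf B)$, so $\nu\mathsf B\psi=(b+\delta)\mathsf C\psi$. Hence $\Phi\psi=\rho\,\mathsf C\psi$ on $\Gamma_2(x)$, where $\rho=\Delta_2-(b+\delta)\Delta_3/\nu$. By \eqref{eq:pseudo} and $D\geq3$, the function $(A-\theta I)\Phi\psi$ vanishes on $\Gamma(x)$. This says that $\rho\,\mathsf C\tr\mathsf C\psi=0$. Now $\mathsf C\psi\neq0$, because $\mathsf B\tr\mathsf C\psi=b_2b\psi$. Therefore $\rho=0$.

We have shown that $\langle\Phi v,\psi\rangle=(\Phi\psi)(v)=0$ whenever $\partial(x,v)\leq2$.
\end{proof}

\begin{definition}\label{def:R}\rm
Put $\beta=(1+\sigma_2)/\sigma_1$ and $\lambda=c_2/\beta$. For $y,z$ at distance 2 define
\begin{align*}
f=\one_{\Gamma(y)\cap\Gamma(z)}-\lambda(y+z),\qquad R=\Phi f.
\end{align*}
The value of $R$ at a vertex of type $(i,j)$ is
\begin{align*}
R_{i,j}=\sum_h\mu^h_{i,j}\sigma_h-\lambda(\sigma_i+\sigma_j).
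\end{align*}
Note that $R_{i,j}=R_{j,i}$ and $R_{0,2}=0$. We call $s$ {\it balanced} when $R_{1,1}=R_{1,2}=R_{1,3}=0$.
\end{definition}

\begin{lemma}\label{lem:R11}
If $R_{1,1}=0$, then $s$ is balanced.
\end{lemma}
\begin{proof}
The restriction of $R$ to $\Gamma(y)$ lies in $U_r(y)$ by Lemma \ref{lem:restrict}. By \eqref{eq:pseudo} its sum is $\theta R_{0,2}=0$. So $(R_{1,1},R_{1,2},R_{1,3})$ is zero or an eigenvector of \eqref{eq:quot}. An eigenvector of that matrix has a nonzero first coordinate.
\end{proof}

\begin{definition}\label{def:W}\rm
Let $y,z\in\Gamma(x)$ be at distance 2. Let $W$ be the space of functions on $\Gamma(x)$ that are constant on each of the following sets:
\begin{enumerate}
\item[\rm (i)] $\{y,z\}$;
\item[\rm (ii)] the set $K$ of the $\alpha$ vertices of type $(1,1)$;
\item[\rm (iii)] the $2\alpha\ell$ vertices of type $(1,2)$ or $(2,1)$;
\item[\rm (iv)] the $u$ vertices of type $(2,2)$.
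\end{enumerate}
Put $W_r=W\cap U_r(x)$ and $W_s=W\cap U_s(x)$.
\end{definition}

\noindent The space $W_r$ contains the independent vectors $\one$ and $(\tilde A-sI)(y+z)$. Since $\dim W\leq4$ and $W_r\cap W_s=\mathbb R\one$, we have
\begin{align}
\dim W_r\geq2,\qquad\dim W_s\geq2,\qquad \dim W_r+\dim W_s\leq5. \label{eq:dim}
\end{align}

\begin{proposition}\label{prop:balanced}
If $\dim W_r=2$ for some choice of $x,y,z$, then $s$ is balanced. Consequently at least one of $r,s$ is balanced.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:restrict}, the restrictions of $R$, $\Phi x$, $\Phi(y+z)$ to $\Gamma(x)$ lie in $W_r$. The second is the nonzero constant $\sigma_1$. The third is not constant, since it takes the values $2\sigma_1$ and $\sigma_1+\sigma_2$. So there are scalars $\rho,\rho'$ such that
\begin{align*}
R-\rho\,\Phi x-\rho'\,\Phi(y+z)
\end{align*}
vanishes on $\Gamma(x)$. By \eqref{eq:pseudo} and $\theta\neq0$, it vanishes at $x$ too.

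The vertex $x$ has type $(1,1)$, and so does any vertex of $K$. Comparing the values at these two vertices gives $\rho(1-\sigma_1)=0$, so $\rho=0$. The value at $y$ then gives $\rho'(1+\sigma_2)=0$, so $\rho'=0$. Hence $R_{1,1}=0$, and Lemma \ref{lem:R11} applies. The last assertion follows from \eqref{eq:dim}.
\end{proof}

\begin{lemma}\label{lem:S}
The eigenvalue $s$ is balanced if and only if
\begin{align}
b^2(\ell-g)=g(\ell-1)\qquad\text{and}\qquad \nu g=b(b+\delta). \label{eq:S}
\end{align}
In this case $g>0$, and the scalar $t=b/g$ satisfies
\begin{align}
\beta=b+t,\qquad \Delta_3=t\Delta_2,\qquad \ell(bt-1)=b^2-1. \label{eq:t}
\end{align}
\end{lemma}
\begin{proof}
We have $R_{1,2}=\nu(\sigma_1+g\sigma_2)-\lambda(\sigma_1+\sigma_2)$. By Lemma \ref{lem:sigma},
\begin{align*}
\frac{(1+\sigma_2)R_{1,2}}{\nu\Delta_2}=b\sigma_1-g\bigl(\sigma_1-(b-1)\sigma_2\bigr)=\frac{b^2\ell-g(b^2+\ell-1)}{\omega}.
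\end{align*}
So $R_{1,2}=0$ is equivalent to the first equation in \eqref{eq:S}. Assume that it holds. Then $g>0$ and $\ell(bt-1)=b^2-1$, and \eqref{eq:sigma} gives $\beta=b+t$. Therefore
\begin{align*}
R_{1,3}=\lambda(\beta\sigma_2-\sigma_1-\sigma_3)=\lambda(\Delta_1+\Delta_3-\beta\Delta_2)=\lambda(\Delta_3-t\Delta_2).
\end{align*}
By Lemma \ref{lem:restrict}, this is zero if and only if $\nu=t(b+\delta)$.
\end{proof}

\section{Three cases}

We keep Assumption \ref{as:2}, and combine Lemma \ref{lem:S} with the identity in Lemma \ref{lem:key}.

\begin{proposition}\label{prop:cases}
Let $s$ be balanced, and put $n=(b-1)/\ell$. Then one of the following holds:
\begin{enumerate}
\item[\rm (I)] $\ell=1$;
\item[\rm (II)] $\ell>1$ and $\delta=0$;
\item[\rm (III)] $\ell>1$, $\delta>0$, $b\geq1$, and $\alpha=(b+1)^2(b+n)$.
\end{enumerate}
In cases {\rm (II)} and {\rm (III)}, the scalar $b$ is an integer, $\ell\neq g$, and $\bar\alpha>0$.
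\end{proposition}
\begin{proof}
By \eqref{eq:basic}, Lemma \ref{lem:key} says that $\bar\alpha\ell u'=\nu g^2u$. By \eqref{eq:S} we have
\begin{align*}
\bar\alpha=(b-1)\delta+b^2,\qquad \alpha g=(g+b)\delta+b^2-g.
\end{align*}
Substituting into \eqref{eq:par3} and using \eqref{eq:S}, we find
\begin{align*}
u'&=gb^2+Y'\delta, & Y'&=(g+1)(\ell-1)+b\ell,\\
gu&=gb^2\ell+Y\delta, & Y&=g\ell^2+(gb-g-b)\ell+g(b-1).
\end{align*}
Thus $\bar\alpha\ell u'-b(b+\delta)gu$ is a polynomial in $\delta$ with no constant term. By \eqref{eq:S}, the coefficients of $\delta$ and $\delta^2$ are
\begin{align*}
b^2(\ell Y'-Y-g\ell)&=b^2(\ell-g)\bigl((b+1)\ell+b-1\bigr)\\
&=g(\ell-1)\bigl((b+1)\ell+b-1\bigr),\\
(b-1)\ell Y'-bY&=b(b-1)(\ell-g)-\ell(\ell-1)\\
&=(\ell-1)\bigl((b-1)/t-\ell\bigr).
\end{align*}
Suppose that $\ell>1$ and $\delta\neq0$. Then
\begin{align*}
\delta\bigl(\ell-(b-1)/t\bigr)=g\bigl((b+1)\ell+b-1\bigr).
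\end{align*}
Multiply by $t(b+1)/\ell$ and use \eqref{eq:t} to get $\delta(t+1)=b^2(b+t+2)$. Since $\nu=t(b+\delta)$ and $bt-1=(b+1)n$,
\begin{align*}
\alpha=\delta+\nu-1=b^2(b+t+2)+bt-1=(b+1)^2(b+n).
\end{align*}
Now $b$ is an integer and $\alpha>0$, so $b\geq1$. Hence $t>0$ and $\delta>0$, and (III) holds.

The final assertions follow from Lemma \ref{lem:par}, equation \eqref{eq:S}, and the formula for $\bar\alpha$.
\end{proof}

\begin{lemma}\label{lem:I}
In case {\rm (I)}, $\Gamma$ is a Taylor graph.
\end{lemma}
\begin{proof}
By \eqref{eq:S} we have $g=1$, so $\kappa=a$. The local graphs are connected, so Lemma \ref{lem:quot} gives $c_3=k$ and $D=3$. By \eqref{eq:basic} and Lemma \ref{lem:par} we have $c_2=2\nu$, $a=a_2=2\alpha$, and $k=2\alpha+2\nu+1$. Hence $b_1=c_2$ and $b_2=1$.
\end{proof}

\begin{lemma}\label{lem:other}
In case {\rm (II)} we have $r=b-1$, and $r$ is balanced. In case {\rm (III)}, $r$ is not balanced.
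\end{lemma}
\begin{proof}
Put $b'=-1-r$. In case (II), equation \eqref{eq:S} gives $\nu=bt$. So $\alpha\ell=(bt-1)\ell=b^2-1$, and $r=b-1$ by \eqref{eq:r}. Then $b'=-b$, and $b'$ satisfies \eqref{eq:S}.

In case (III), suppose that $b'$ satisfies \eqref{eq:S}. The first equation gives $b'^2=b^2$, so $b'=-b$. The second then gives $\delta=0$, a contradiction.
\end{proof}

\section{The strongly balanced condition}

We keep Assumption \ref{as:2}. Being balanced is a condition on the values of $R$ next to $y$ and $z$. We now show that it forces $R=0$. This is the strongly balanced condition of \cite{balanced} for the set $\Gamma(y)\cap\Gamma(z)$. Throughout this section, $s$ is balanced and we are in case (II) or (III).

\begin{lemma}\label{lem:step}
Let $1\leq i\leq D-2$ and $i\leq j\leq i+2$, and assume that the type $(i+1,j+1)$ occurs. Then for some $y,z$ at distance 2, a vertex of type $(i,j)$ is adjacent to a vertex of type $(i+1,j+1)$.
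\end{lemma}
\begin{proof}
Let $j=i$. Take a shortest path $v_0,\ldots,v_{i+2}$. Since $\bar\alpha>0$, the vertices $v_i,v_{i+2}$ have distinct nonadjacent common neighbors $y,z$. Then $v_1$ and $v_0$ have the required types.

Let $j=i+2$, or let $j=i+1$ and $a_{i+2}=0$. If $w$ has type $(i+1,j+1)$, then every vertex of $C(w,y)$ has type $(i,j)$.

Finally let $j=i+1$ and $a_{i+2}>0$. Pick $x,w$ at distance $i+2$. The local graph at $x$ is connected, so some $z\in F(x,w)$ has a neighbor $x'\in C(x,w)$. Pick $v\in C(x',w)$, so that $v$ is at distance 2 from both $x$ and $z$. Exactly $\nu$ of the $c_2$ common neighbors of $v,x$ are adjacent to $z$. Since $g>0$, one of these common neighbors is not adjacent to $z$; call it $y$. With respect to $y,z$, the vertex $w$ has type $(i+1,i+2)$, and each vertex of $C(w,v)$ has type $(i,i+1)$.
\end{proof}

\begin{proposition}\label{prop:global}
The following hold.
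\begin{enumerate}
\item[\rm (i)] $\varepsilon=0$, so $\theta$ is an eigenvalue of $\Gamma$.
\item[\rm (ii)] $R=0$.
\item[\rm (iii)] $\sigma_{i-1}+\sigma_{i+1}=\beta\sigma_i$ for $1\leq i\leq D-1$.
\item[\rm (iv)] $\one_{C(x,w)}\in U_r(x)$ whenever $\partial(x,w)=D$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By \eqref{eq:pseudo},
\begin{align}
(A-\theta I)R=\varepsilon A_Df. \label{eq:harm}
\end{align}
We claim that $R_{i,j}=0$ for every type that occurs with $i\leq j$ and $i\leq D-1$. We use induction in the lexicographic order. The claim holds for $i\leq1$ because $s$ is balanced.

Consider a type $(i+1,j+1)$ with $1\leq i\leq D-2$ and $i\leq j\leq D-1$. By Lemma \ref{lem:step}, some vertex $w$ of type $(i,j)$ has a neighbor of this type. The support of $f$ lies within distance $D-1$ of $w$, so the right side of \eqref{eq:harm} vanishes at $w$. By induction and the symmetry of $R$, the function $R$ vanishes at $w$ and at each neighbor of $w$ whose type is not $(i+1,j+1)$. Hence $R_{i+1,j+1}=0$, and the claim is proved.

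Now let $w$ have type $(D-2,D)$. By the claim, the left side of \eqref{eq:harm} vanishes at $w$. The right side has the value $-\varepsilon\lambda$ there. Since $\lambda\neq0$, we get $\varepsilon=0$.

(ii) The function $R$ vanishes on the support of $f$, so $\langle f,\Phi f\rangle=0$. By (i) the matrix $\Phi$ is positive semidefinite.

(iii) This is the equation $R_{i-1,i+1}=0$.

(iv) Let $\psi$ be an $s$-eigenvector of the local graph at $x$. Then $\langle\psi,\Phi\psi\rangle=0$ by Lemma \ref{lem:restrict}, so $\Phi\psi=0$. The value of $\Phi\psi$ at $w$ is $\Delta_D\langle\one_{C(x,w)},\psi\rangle$. If $\Delta_D=0$, then $\varepsilon=0$ and $\theta\neq k$ give $\sigma_{D-1}=\sigma_D=0$. This is impossible by \eqref{eq:rec} and $\sigma_0=1$. So $\one_{C(x,w)}$ is orthogonal to $\psi$.
\end{proof}

\section{Some integrality arguments}

We keep Assumption \ref{as:2}, and determine the graphs in cases (II) and (III).

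\begin{proposition}\label{prop:II}
In case {\rm (II)}, $\Gamma$ is as in Example \ref{ex:list}{\rm (viii)}.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:other} both $r$ and $s$ are balanced, and interchanging them replaces $b$ by $-b$. So we may assume that $b>0$. Since $\alpha\ell=b^2-1$, we have $b\geq2$ and $\beta=b+t>2$. Write $\beta=q+q^{-1}$ with $q>1$.

Apply Proposition \ref{prop:global}(iv) to both labelings. For $\partial(x,w)=D$ the function $\one_{C(x,w)}$ is constant on $\Gamma(x)$, so $c_D=k$. Now $\varepsilon=0$ gives $\sigma_{D-1}=\sigma_1\sigma_D$. By Proposition \ref{prop:global}(iii), $\sigma_{D-i}=\sigma_i\sigma_D$ for all $i$. In particular $\sigma_D=\pm1$, and $\sigma_i$ is proportional to $q^{D-i}+\sigma_Dq^i$. The sequence changes sign because $\theta\neq k$, so $\sigma_D=-1$. Therefore
\begin{align*}
b=\frac{\Delta_1}{\Delta_2}=\frac{q^{D-1}+1}{q^{D-2}+q},\qquad t=\frac{\Delta_3}{\Delta_2}=\frac{q^{D-3}+q^2}{q^{D-2}+q}.
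\end{align*}
The first equation reads $q^{D-1}-bq^{D-2}-bq+1=0$. So $q$ and $q^{-1}$ are algebraic integers. The rational number $t=\beta-b$ is therefore a positive integer. If $D\geq5$, then $t<1$. If $D=3$, then $t=b$ and $g=1$, which contradicts \eqref{eq:S}. So $D=4$ and $t=1$.

We now have $g=\nu=b$, $\alpha=r=b-1$, and $\ell=b+1$. By \eqref{eq:basic} and \eqref{eq:par1},
\begin{align*}
k=(b+1)(b^2+2b-1),\qquad b_1=b^2(b+2),\qquad c_2=b(b+1).
\end{align*}
Since $\sigma_i<1$ for $i>0$, distinct vertices have distinct images under $\Phi$. Since $\sigma_4=-1$, this gives $k_4=1$. So $\Gamma$ has the required array, with $\gamma=b$. By \eqref{eq:srg}, adjacent vertices of a local graph have $\alpha+r+s=b-3$ common neighbors in it. Hence $\gamma\geq3$.
\end{proof}

\noindent In case (III) we abbreviate $e=b+1$ and $\varphi=b+n$. Then
\begin{align}
s=-e,\quad \alpha=e^2\varphi,\quad r=e\varphi\ell,\quad \varphi\ell+1=b(\ell+1),\quad en=bt-1. \label{eq:III}
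\end{align}
We will show that $\varphi$ is the multiplicity of an eigenvalue.

\begin{lemma}\label{lem:n}
In case {\rm (III)}, $n$ is an integer.
\end{lemma}
\begin{proof}
Fix adjacent vertices $x,y$, and let $z\in\Gamma(x)\cap\Gamma_2(y)$. We use the notation of Definition \ref{def:W}. By Lemma \ref{lem:other} and Proposition \ref{prop:balanced}, $\dim W_s\geq3$. By \eqref{eq:dim} we get $\dim W_r=2$ and $W=W_r+W_s$. Both summands are $\tilde A$-invariant, so $(\tilde A-sI)\one_K\in W_r$. Hence there are scalars $\rho,\rho'$ with
\begin{align}
(\tilde A-sI)\bigl(\one_K-\rho(y+z)\bigr)=\rho'\one. \label{eq:K}
\end{align}
Evaluating at $y$ gives $\rho'=\alpha-\rho e$. Summing over $\Gamma(x)$ and using \eqref{eq:par1} gives $\alpha(\alpha-2\rho)=(a-r)\rho'$. By \eqref{eq:r}, these equations reduce to $\rho e(b\ell+b-1)=b\ell\alpha$. Thus $\rho=be$.

Let $\hat A$ be the adjacency matrix of the graph induced on $\Gamma(x)\cap\Gamma(y)$. This graph has $a$ vertices and valency $d=\alpha+r+s$. Put $\zeta=s+\rho=b^2-1$. Restricting \eqref{eq:K} to $\Gamma(x)\cap\Gamma(y)$, we see that $(\hat A-\zeta I)\one_K$ is constant.

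Let $H$ be the matrix whose columns are the vectors $\one_K$, one for each $z$. An eigenvector $\psi\perp\one$ of $\hat A$ whose eigenvalue is not $\zeta$ satisfies $H\tr\psi=0$. By \eqref{eq:srg},
\begin{align*}
(\hat A-rI)(\hat A-sI)+HH\tr=(\alpha-1)J.
\end{align*}
So every eigenvalue of $\hat A$ on $\one^\perp$ is $r$, $s$, or $\zeta$. Let $m$ be the multiplicity of $r$ on $\one^\perp$. Taking the trace of $(\hat A-sI)(\hat A-\zeta I)$ gives
\begin{align*}
m(r-s)(r-\zeta)=a(d+s\zeta)-(d-s)(d-\zeta).
\end{align*}
By \eqref{eq:III},
\begin{align*}
r-s&=eb(\ell+1), & d-s&=e\varphi(e+\ell),\\
r-\zeta&=eb\ell, & d-\zeta&=e\varphi(e+\ell)-eb,\\
a&=e^2\varphi(\ell+1), & d+s\zeta&=e\varphi(e+\ell)-eb^2.
\end{align*}
Therefore
\begin{align*}
m\,b^2\ell(\ell+1)=\varphi\bigl(b(e+\ell)(\varphi\ell+1)-eb^2(\ell+1)\bigr)=\varphi\,b^2\ell(\ell+1).
\end{align*}
So $\varphi=m$, and $n=m-b$ is an integer.
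\end{proof}

\begin{proposition}\label{prop:III}
In case {\rm (III)}, $\Gamma$ is a halved cube.
\end{proposition}
\begin{proof}
Suppose that $b\geq2$. Then $n\geq1$ by Lemma \ref{lem:n}, so $\ell\leq b-1$. By \eqref{eq:sigma} we have $\sigma_2<0$. Also $\beta>2$. If $D\geq4$, then Proposition \ref{prop:global}(iii) gives $\sigma_4=(\beta^2-2)\sigma_2-1<-1$, which is impossible for a cosine. So $D=3$. Since $g\neq\ell$ we have $\kappa\neq a$, and hence $a_3>0$.

Let $\partial(x,w)=3$. By Proposition \ref{prop:global}(iv), the function $(\tilde A-rI)\one_{C(x,w)}$ is constant. So each vertex of $F(x,w)$ has $\kappa-r$ neighbors in $C(x,w)$. Counting edges gives $a_3(\kappa-r)=c_3(a-\kappa)$. As $a_3+c_3=k$, we obtain
\begin{align*}
a_3=\frac{k(a-\kappa)}{a-r}=\frac{(a-\kappa)(a-s)}{\alpha}.
\end{align*}
Fix $z,w$ at distance 3, and count the paths $z,x,y$ with $y\in\Gamma_2(z)\cap\Gamma_2(w)$. Taking first $x\in C(z,w)$ and then $x\in F(z,w)$, we get
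\begin{align*}
p^3_{2,2}\,\mu^2_{2,3}&=c_3(a_2-\kappa)=c_3\alpha(g+1)(\ell-1),\\
p^3_{2,2}\,\mu^3_{2,3}&=c_3(a_3-a+\kappa)=c_3(\ell-g)(\alpha\ell+e).
\end{align*}
In particular the type $(2,3)$ occurs. By \eqref{eq:S} and \eqref{eq:III},
\begin{align*}
\frac{\mu^2_{2,3}}{\mu^3_{2,3}}=\frac{\alpha b\beta}{\alpha\ell+e}=\frac{e\varphi\beta}{e\ell+b}=\frac{(bt-1)\varphi\beta}{b\varphi-1}.
\end{align*}
On the other hand, $\mu^2_{2,3}+\mu^3_{2,3}=\beta\lambda$ and $R_{2,3}=0$. These give $\mu^3_{2,3}\Delta_3=\lambda\Delta_2$, so the same ratio equals $\beta t-1$. Since $\beta=b+t$ and $\varphi=b+n$,
\begin{align*}
0=(bt-1)\varphi\beta-(\beta t-1)(b\varphi-1)=t^2-nt-1.
\end{align*}
But $t$ is rational, and $n^2+4$ is not a square for an integer $n\geq1$. This contradiction shows that $b=1$.

Now $n=0$, $t=g=1$, and $\alpha=4$. From $\nu=1+\delta=6-\nu$ we get $\nu=3$ and $c_2=6$. As $\beta=2$, the sequence $\sigma_i$ is an arithmetic progression, so it changes sign at most once. Hence $\theta=b_1-1$ is the second largest eigenvalue of $\Gamma$. By \cite[Theorem~4.4.11]{BCN}, a distance-regular graph with $D\geq3$, $c_2=6$, and second largest eigenvalue $b_1-1$ is a halved cube.
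\end{proof}

\section{The classification}

We now drop Assumptions \ref{as:1}, \ref{as:2} and collect the results.

\begin{theorem}\label{thm:main}
For a distance-regular graph $\Gamma$ with diameter $D\geq3$, the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $\Gamma$ is 2-homogeneous;
\item[\rm (ii)] $\Gamma$ is triply-regular;
\item[\rm (iii)] $\Gamma$ appears in Example \ref{ex:list}.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:converse} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is immediate. Assume (i). If $k=2$, then $\Gamma$ is a cycle, so let $k\geq 3$. If $\alpha=0$, use Proposition \ref{prop:alpha0}. If $\alpha>0$, then by Proposition \ref{prop:balanced} we may label the local eigenvalues so that $s$ is balanced. The three cases of Proposition \ref{prop:cases} are settled by Lemma \ref{lem:I} and Propositions \ref{prop:II}, \ref{prop:III}.
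\end{proof}

\begin{corollary}\label{cor:Q}
A 2-homogeneous distance-regular graph with diameter $D\geq3$ is $Q$-polynomial. If $D\geq6$, it is a cycle, a hypercube, a folded $(2D+1)$-cube, or a halved cube.
\end{corollary}
\begin{proof}
The graphs in Example \ref{ex:list} are $Q$-polynomial. See \cite[Chapters~8, 9]{BCN} for (i)--(iv), \cite[Theorem~42]{Curtin} for the bipartite graphs, and \cite{JK2} for the remaining graphs in (v), (viii).
\end{proof}

\noindent We return to the question raised in the Introduction. Let $P_{h,i,j}=\sum x\otimes y\otimes z$, where the sum is over the triples with $\partial(y,z)=h$, $\partial(z,x)=i$, $\partial(x,y)=j$. Let $A^{(1)},A^{(2)},A^{(3)}$ denote the action of $A$ on the three factors of $V^{\otimes3}$.

\begin{corollary}\label{cor:P}
Let $\Gamma$ be distance-regular with diameter $D\geq3$. The span of the vectors $P_{h,i,j}$ is invariant under $A^{(1)},A^{(2)},A^{(3)}$ if and only if $\Gamma$ appears in Example \ref{ex:list}.
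\end{corollary}
\begin{proof}
For $\partial(y,z)=h$, the coefficient of $x\otimes y\otimes z$ in $A^{(1)}P_{h,i,j}$ is $|\Gamma(x)\cap\Gamma_j(y)\cap\Gamma_i(z)|$. By Lemma \ref{lem:h} and symmetry, invariance is equivalent to triple regularity.
\end{proof}

\noindent Definition \ref{def:2h} does not require distance-regularity. The {\it $m$-clique extension} of a graph is obtained by replacing each vertex by a clique of size $m$, and each edge by all the edges between the two cliques.

\begin{corollary}\label{cor:general}
A connected graph $\Gamma$ with diameter at least 3 is 2-homogeneous if and only if it appears in Example \ref{ex:list}, or is a clique extension of a triangle-free graph in Example \ref{ex:list}.
\end{corollary}
\begin{proof}
Assume that $\Gamma$ is 2-homogeneous. Every vertex $y$ has type $(0,2)$ with respect to $y,z$ for some $z$, so $\Gamma$ is regular. Let $\partial(y,w)=i\geq2$. Then $w$ has type $(i,i-2)$ for a suitable $z$. So the sizes of $C(w,y)$, $F(w,y)$, $B(w,y)$ depend only on $i$.

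Call adjacent vertices {\it twins} when their other neighbors coincide. If $y,w$ are adjacent and not twins, then $w$ has type $(1,1)$ for a suitable $z$. So if there are no twins, then $\Gamma$ is distance-regular, and Theorem \ref{thm:main} applies.

Suppose that twins exist. A twin of $y$ has type $(1,2)$. The number of common neighbors of $w$ and $y$ depends only on the type of $w$. So for all $y,z$ at distance 2, the vertices of type $(1,2)$ are exactly the twins of $y$. Their number is constant. Hence $\Gamma$ is a clique extension of a graph $\Gamma'$ that has no twins and no vertex of type $(1,2)$.

For such a graph $\Gamma'$, the type partition of a clique extension is the preimage of that of $\Gamma'$, with $y$ and $z$ split off from their cliques. So the extension is 2-homogeneous if and only if $\Gamma'$ is. By the previous paragraphs, this holds if and only if $\Gamma'$ appears in Example \ref{ex:list}. Finally, a graph in that list has $a_2=0$ if and only if it is triangle-free, by Lemmas \ref{lem:quot}, \ref{lem:ai}. This proves both directions.
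\end{proof}

\section{Comments}

Theorem \ref{thm:main} determines the graphs for $D\geq6$ and their intersection arrays for $3\leq D\leq5$. It does not settle the existence questions for Taylor graphs, Hadamard matrices, or Nomura's family (vii). The next remark shows that family (viii) is tied to family (vii).

\begin{remark}\rm
A graph in family (viii) has eigenvalues
\begin{align*}
k,\qquad \gamma^2+2\gamma-1,\qquad \gamma-1,\qquad -\gamma-1,\qquad -(\gamma+1)^2.
\end{align*}
The matrix $A_4$ acts on the eigenspaces as $1,-1,1,-1,1$. So $A_3+A_4=A_4(I+A)$ has just the three eigenvalues $\gamma(\gamma^2+3\gamma+1)$, $\gamma$, $-\gamma(\gamma+2)$. It is therefore the adjacency matrix of a triangle-free strongly regular graph, whose bipartite double lies in family (vii) with the same $\gamma$.

In the notation of \cite{JK2}, family (viii) is ${\rm AT4}(\gamma-1,\gamma+1,2)$. According to a result quoted in \cite[Section~4]{XLK}, no such graph exists. We have not checked that result, and we do not use it. With it, the only 2-homogeneous distance-regular graphs with $D\geq3$ that contain a triangle are the halved cubes and the nonbipartite Taylor graphs.
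\end{remark}

\begin{remark}\rm
The hypothesis $D\geq3$ is needed for the equivalence of (i) and (ii) in Theorem \ref{thm:main}. For $m\geq5$ the Johnson graph $J(m,2)$ is 2-homogeneous. It is not triply-regular, since some of its triangles lie in a clique of size 4 and others do not.
\end{remark}

\noindent We end with two problems.

\begin{problem}\rm
Decide whether family (vii) has a member with $\gamma\geq3$.
\end{problem}

\begin{problem}\rm
Solve the dual of Corollary \ref{cor:P}. That is, find the $Q$-polynomial distance-regular graphs with $D\geq3$ whose fundamental module \cite{S3} is spanned by the vectors $Q_{h,i,j}$ of that paper.
\end{problem}

\end{document}
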